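\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\McNn}{\mathscr M_n}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\maxspec}{MaxSpec}
\DeclareMathOperator{\sgr}{sgr}
\DeclareMathOperator{\grp}{grp}

\title[Bases of finitely presented unital $\ell$-groups]
{Bases of finitely presented unital lattice-ordered abelian groups,
without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice-ordered abelian group, order-unit, finite presentation,
basis, spectral space, starring, De Concini--Procesi lemma.}
\subjclass[2020]{Primary: 06F20. Secondary: 06D35.}

\begin{document}

\begin{abstract}
Let $(G,u)$ be a unital $\ell$-group, that is, a lattice-ordered abelian
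group with an order-unit. Cabrer and Mundici, completing work of Marra and
Mundici, proved that $(G,u)$ is finitely presented iff it has a basis. We
give a short proof of both directions that uses no rational polyhedra,
unimodular triangulations or Schauder hats. Call a tuple of positive
generators \emph{full} if the only constraints on its values under
homomorphisms into $\R$ are positivity and the vanishing of meets. A
Euclidean algorithm on the generators preserves fullness, and Brouwer's
fixed point theorem shows that bases are full. The theorem follows at once
from these two facts.
\end{abstract}

\maketitle

\section{Introduction}

The books \cite{bkw} and \cite{gla} contain all we need about
lattice-ordered abelian groups, or \emph{$\ell$-groups}. A \emph{unital}
$\ell$-group $(G,u)$ is an $\ell$-group with a chosen element $u\geq 0$ such
that every element of $G$ lies below a multiple of $u$. These structures are
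categorically equivalent to MV-algebras \cite[3.9]{mun86}.

Since the work of Baker \cite{bak} and Beynon \cite{bey}, finitely presented
$\ell$-groups have been studied as groups of piecewise linear functions.
Manara, Marra and Mundici \cite{mmm} characterized the Schauder bases of
unimodular fans without reference to such a representation. In the unital
case Marra and Mundici \cite{marmun} introduced an abstract notion of
\emph{basis} (Definition \ref{def:basis}), and showed that an archimedean
unital $\ell$-group has one exactly when it is finitely presented. Cabrer
and Mundici \cite[Theorem 3.1]{cabmun} removed the archimedean hypothesis.
For the MV-algebraic theory see \cite[Chapter 6]{mun11} and \cite{acm}.

Both halves of the existing proof are geometric. To obtain a basis, one
represents the group on a rational polyhedron, constructs a unimodular
triangulation, and shows that its Schauder hats generate the group. To
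obtain a finite presentation, one locates the maximal spectrum inside a
cube, computes the zeroset of the ideal of relations, and uses a further
triangulation to recover the ideal from its zeroset.

In Theorem \ref{thm:main} we will prove the same result working only with
the generators. The point is to isolate a property of generating tuples,
\emph{fullness} (Definition \ref{def:full}), which is evident for free
generators and is easily seen to survive the replacement of two generators
$b,c$ by
\[
b\wedge c,\qquad b-(b\wedge c),\qquad c-(b\wedge c).
\]
Repeating this operation turns any given positive element into a sum of
generators. This one fact has two consequences (Lemma \ref{lem:full}).
Fullness passes to principal quotients, which yields bases. Homomorphisms
into $\R$ separate the elements of a group with a full generating tuple,
which yields finite presentations.

Several ingredients are borrowed. The operation just displayed is the
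starring of \cite{mmm, marmun}. Lemma \ref{lem:euclid}, with its descent
argument, is an algebraic form of the De Concini--Procesi lemma \cite{dcp},
\cite[p.~252]{ewa}; compare \cite{pan}, \cite[5.4]{marmun} and \cite{mar}.
Quotients are described by subdivisions and deletions of simplexes in
\cite{bcm}. The face-by-face argument of Lemma \ref{lem:brouwer} and the
defining relations \eqref{eq:relations} are adapted from
\cite[\S 3]{cabmun}. Our contribution is the use of fullness as an
invariant, which makes the polyhedral theory unnecessary in both directions.

Apart from elementary $\ell$-group arithmetic, the proof uses the
description of the maximal spectrum given by H\"older's theorem, Brouwer's
fixed point theorem, and the universal property of the free unital
$\ell$-groups. The last of these only translates the definition of finite
presentation into generators and relations. The final section, which a
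reader who knows this property can skip, derives it from our lemmas.

\section{Preliminaries}

\subsection{Unital $\ell$-groups and bases}
We write $G^+$ for the positive cone of an $\ell$-group $G$, and
$g^+=g\vee 0$. For $x,y,z\in G^+$ we will use the standard rules
\begin{equation}\label{eq:rules}
x\wedge z=y\wedge z=0\ \Rightarrow\ (x+y)\wedge z=0,
\qquad
x\wedge y=0\ \Rightarrow\ (x-y)^+=x.
\end{equation}
An \emph{$\ell$-homomorphism} preserves the group and lattice operations; it
need not preserve units unless it is called \emph{unital}. \emph{Ideals} are
kernels of $\ell$-homomorphisms. A finitely generated ideal is
\emph{principal}: it is generated by one positive element, the sum of the
absolute values of its generators.

Let $(G,u)$ be a unital $\ell$-group. We assume $u\neq0$; the zero group is
finitely presented and has the empty basis. The space $\maxspec G$ of
maximal ideals has the sets $\{\mathfrak m\mid g\in\mathfrak m\}$, $g\in G$,
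as basic closed sets, and it is compact \cite[10.2.2]{bkw}. By H\"older's
theorem \cite[2.6]{bkw}, $h\mapsto\ker h$ is a bijection from the unital
$\ell$-homomorphisms $(G,u)\to(\R,1)$ onto $\maxspec G$. We denote its
inverse by $\mathfrak m\mapsto h_{\mathfrak m}$. For fixed $g$ the function
$\mathfrak m\mapsto h_{\mathfrak m}(g)$ is continuous. Indeed, for integers
$r$ and $s>0$ the condition $h_{\mathfrak m}(g)\leq r/s$ is the closed
condition $(sg-ru)^+\in\mathfrak m$, and the same applies to $-g$.

\begin{definition}[{\cite[Definition 2.1]{cabmun}}]\label{def:basis}
A set $\mathcal B=\{b_1,\dots,b_n\}\subseteq G^+\setminus\{0\}$ is a
\emph{basis} of $(G,u)$ if the following hold:
\begin{itemize}
\item[(i)] $G$ is generated by $\mathcal B$ as an $\ell$-group;
\item[(ii)] whenever $\emptyset\neq C\subseteq\mathcal B$ and
$\bigwedge C\neq0$, the maximal ideals containing $\mathcal B\setminus C$
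form a subspace of $\maxspec G$ homeomorphic to a simplex of dimension
$|C|-1$;
\item[(iii)] $u=m_1b_1+\dots+m_nb_n$ for some integers $m_i\geq1$.
\end{itemize}
\end{definition}

For $n\geq1$, let $\McNn$ be the $\ell$-group of continuous functions
$[0,1]^n\to\R$ that agree at each point with one of finitely many affine
functions with integer coefficients. Its unit is the constant $1$, and
$\pi_1,\dots,\pi_n$ are the coordinate functions. As in \cite{cabmun},
$(G,u)$ is \emph{finitely presented} if it is isomorphic to a quotient of
some $\McNn$ by a principal ideal.

Since $\ell$-groups form a variety, they can be specified by generators and
relations. Let $F_n$ be the $\ell$-group with generators $\xi_0,\dots,\xi_n$
and relations $0\leq\xi_i\leq\xi_0$ $(i=1,\dots,n)$. The universal property
of $\McNn$ then takes the following form.

\begin{proposition}[{\cite[4.16]{mun86}}]\label{prop:free}
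The $\ell$-homomorphism $\theta\colon F_n\to\McNn$ with $\theta(\xi_0)=1$
and $\theta(\xi_i)=\pi_i$ $(i=1,\dots,n)$ is an isomorphism.
\end{proposition}

\subsection{Starring and full tuples}
In this subsection $G$ is any $\ell$-group, with or without a unit. A
\emph{tuple} is a finite family $b=(b_i)_{i\in I}$ in $G^+$; zero entries
and repetitions are allowed. We write $\grp b$ and $\sgr b$ for the subgroup
and the submonoid of $(G,+)$ generated by the entries.

\emph{Starring} $b$ at two distinct indices $p,q$ produces a tuple $b'$ with
one new index~$*$:
\[
b'_*=b_p\wedge b_q,\qquad b'_p=b_p-b'_*,\qquad b'_q=b_q-b'_*,\qquad
b'_i=b_i\ \text{ otherwise}.
\]
Note that $b'_p\wedge b'_q=0$. A \emph{refinement} of $b$ is the result of
finitely many starrings. Refining can only enlarge $\grp b$ and $\sgr b$, so
a refinement of a generating tuple still generates $G$.

\begin{lemma}\label{lem:euclid}
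If the tuple $b$ generates $G$, then each $g\in G^+$ lies in $\sgr b'$ for
some refinement $b'$ of $b$.
\end{lemma}

\begin{proof}
We first treat a single lattice operation.

\medskip
\noindent{\it Claim.} For any tuple $b$ and any $f\in\grp b$, there is a
refinement $b'$ with $f^+\in\sgr b'$.

\medskip
Write $f=\sum a_ib_i$ with $a_i\in\mathbb Z$. Call $(i,j)$ a \emph{conflict}
if $a_i>0>a_j$ and $b_i\wedge b_j\neq0$, and call $a_i-a_j$ its \emph{gap}.
If there is no conflict, \eqref{eq:rules} gives
$f^+=\sum_{a_i>0}a_ib_i\in\sgr b$.

Otherwise choose a conflict $(p,q)$ of largest gap $d$, and star at $p,q$.
Put $a_*=a_p+a_q$ and keep the other coefficients, so that $f=\sum a_ib'_i$
and $a_q<a_*<a_p$. Since $b'_i\leq b_i$ for $i\in I$ and $b'_*\leq b_p,b_q$,
the conflicts of $b'$ are as follows.
\begin{itemize}
\item A conflict not involving $*$ was already a conflict of $b$, with the
same gap. It is not $(p,q)$, because $b'_p\wedge b'_q=0$.
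\item If $(*,j)$ is a conflict, then $(p,j)$ was one, and
$a_*-a_j<a_p-a_j\leq d$.
\item If $(i,*)$ is a conflict, then $(i,q)$ was one, and
$a_i-a_*<a_i-a_q\leq d$.
\end{itemize}
Thus no gap exceeds $d$, and fewer conflicts have gap $d$. Gaps are positive
integers, so after finitely many starrings no conflict is left. This proves
the claim.

\medskip
Since $x\vee y=y+(x-y)^+$, the element $g$ is obtained from the entries of
$b$ by a finite sequence of subtractions and positive parts. Since $g=g^+$,
we may let the sequence end with a positive part. Perform these operations
in order, refining the tuple by the claim at each positive part. All results
obtained so far remain in the group generated by the current tuple, and the
last step puts $g$ in its monoid.
\end{proof}

A \emph{cluster} of $b$ is a nonempty set $C\subseteq I$ with
$\bigwedge_{i\in C}b_i\neq0$. A vector $x\in\R^I$ is \emph{admissible} for
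$b$ if $x\geq0$ and its support $\{i\mid x_i\neq0\}$ is empty or a cluster.
It is \emph{attained} by $b$ if $x=h(b):=(h(b_i))_{i\in I}$ for some
$\ell$-homomorphism $h\colon G\to\R$. Since $h$ preserves meets, every
attained vector is admissible.

\begin{definition}\label{def:full}
A tuple is \emph{full} if it attains every vector that is admissible for it.
\end{definition}

\begin{lemma}\label{lem:full}
Suppose $G$ has a full generating tuple, and let $g\in G^+$. Then:
\begin{enumerate}
\item $g\in\sgr b$ for some full generating tuple $b$;
\item if $g\neq0$, then $h(g)>0$ for some $\ell$-homomorphism
$h\colon G\to\R$;
\item the quotient of $G$ by the ideal $\mathfrak j$ generated by $g$ has a
full generating tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:euclid} it suffices to show that starring a full tuple
$b$ at $p,q$ gives a full tuple $b'$. Let $x'\neq0$ be admissible for $b'$,
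with support $C'$, and put
\[
x_p=x'_p+x'_*,\qquad x_q=x'_q+x'_*,\qquad x_i=x'_i\ \text{ otherwise}.
\]
If $x_i>0$, then $b_i\geq b'_k$ for some $k\in C'$, namely $k=i$ or $k=*$.
Hence the support of $x$ is a cluster of $b$, and $x=h(b)$ for some $h$. As
$b'_p\wedge b'_q=0$, one of $x'_p,x'_q$ is zero. Therefore
$h(b'_*)=\min(x_p,x_q)=x'_*$, and it follows that $h(b')=x'$.

For the rest of the proof take $b$ as in (1), and write $g=\sum a_ib_i$ with
integers $a_i\geq0$.

(2) Choose $k$ with $a_kb_k\neq0$. Then $\{k\}$ is a cluster, so some $h$
satisfies $h(b_i)=\delta_{ik}$ for all $i$, and $h(g)=a_k>0$.

(3) The image $\bar b$ of $b$ generates $G/\mathfrak j$. Let $x$ be
admissible for $\bar b$. Then $x$ is admissible for $b$, say $x=h(b)$.
Whenever $a_i>0$ we have $0\leq b_i\leq g$, so $\bar b_i=0$ and $x_i=0$.
Thus $h(g)=0$, and $h$ factors through $G/\mathfrak j$. So $\bar b$ attains
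$x$.
\end{proof}

\section{Finitely presented unital $\ell$-groups and bases}

\begin{theorem}[{\cite[Theorem 3.1]{cabmun}}]\label{thm:main}
For every unital $\ell$-group $(G,u)$, being finitely presented is
equivalent to having a basis.
\end{theorem}

Topology enters the proof only through the next lemma.

\begin{lemma}\label{lem:brouwer}
Let $b_1,\dots,b_n$ be distinct nonzero elements of $G^+$ satisfying
conditions {\rm(i)} and {\rm(iii)} of Definition \ref{def:basis}. Then they
form a basis iff $b=(b_1,\dots,b_n)$ is full.
\end{lemma}

\begin{proof}
Let $T$ be the simplex $\{x\in\R^n\mid x\geq0,\ \sum m_ix_i=1\}$. For a
cluster $C$, let $T_C$ be the face of $T$ on which $x_i=0$ for all
$i\notin C$; its dimension is $|C|-1$. Let $X$ be the set of attained
vectors in $T$. Positive multiples of attained vectors are attained, so
\[
b\text{ is full}\iff T_C\subseteq X\text{ for every cluster }C.
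\]
By (iii), $h(b)\in T$ iff $h$ is unital. So
$\mathfrak m\mapsto h_{\mathfrak m}(b)$ is a continuous map of $\maxspec G$
onto $X$. It is injective by (i), hence a homeomorphism by compactness.
Condition (ii) therefore says that $X\cap T_C$ is homeomorphic to $T_C$ for
every cluster $C$. This certainly holds if $b$ is full.

Conversely, assume (ii), and suppose $C$ is a minimal cluster for which
$Y=X\cap T_C$ misses a point $z\in T_C$. Since $Y\neq\emptyset$, we have
$|C|\geq2$. By minimality $Y$ contains all proper faces of $T_C$, so $z$ is
in the relative interior of $T_C$. Send each $y\in Y$ to the point where the
half-line from $y$ through $z$ leaves $T_C$. This is a continuous map
$Y\to Y$ without fixed points. As $Y$ is homeomorphic to a simplex, this
contradicts Brouwer's theorem \cite{bro} that every continuous self-map of a
simplex has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
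$(\Rightarrow)$ Let $(G,u)$ be a principal quotient of $\McNn$. Let $A$ be
the $\ell$-group with generators $\xi_0,\dots,\xi_n$ and relations
$\xi_i\geq0$. The tuple $(\xi_0,\dots,\xi_n)$ attains every nonnegative
vector, so it is full. Now $F_n\cong\McNn$ is the quotient of $A$ by the
ideal generated by $\sum_i(\xi_i-\xi_0)^+$. Two applications of Lemma
\ref{lem:full}(3) show that $G$ has a full generating tuple.

By Lemma \ref{lem:full}(1) we can choose this tuple $b$ so that
$u=\sum m_ib_i$ with integers $m_i\geq0$. Delete its zero entries, which
belong to no cluster. For each remaining index $k$, fullness provides
$h_k\colon G\to\R$ with $h_k(b_i)=\delta_{ik}$. So the entries are distinct.
Moreover $m_k=h_k(u)>0$, because $b_k$ lies below a multiple of $u$. By
Lemma \ref{lem:brouwer} the entries form a basis.

\medskip
$(\Leftarrow)$ Let $b=(b_1,\dots,b_n)$ list a basis, with $u=\sum m_ib_i$.
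By Lemma \ref{lem:brouwer}, $b$ is full. Let $H$ be the quotient of $\McNn$
by the ideal generated by the finitely many elements
\begin{equation}\label{eq:relations}
1-\sum_i m_i\pi_i
\qquad\text{and}\qquad
\bigwedge_{i\in N}\pi_i\quad
(N\neq\emptyset\text{ not a cluster of }b),
\end{equation}
and let $c_i$ be the image of $\pi_i$ in $H$. By Proposition \ref{prop:free}
and \eqref{eq:relations}, the tuple $c$ generates $H$, and there is a unital
$\ell$-homomorphism $\varphi$ of $H$ onto $G$ with $\varphi(c_i)=b_i$. It
remains to show that $\varphi$ is injective.

By \eqref{eq:relations}, every cluster of $c$ is a cluster of $b$. So a
vector admissible for $c$ is admissible for $b$, and therefore has the form
\[
h(b)=(h\circ\varphi)(c)
\qquad\text{for some $\ell$-homomorphism }h\colon G\to\R.
\]
This shows that $c$ is full. It also shows that every $\ell$-homomorphism
$h'\colon H\to\R$ vanishes on $\ker\varphi$: the vector $h'(c)$ is
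admissible, so $h'$ agrees with some $h\circ\varphi$ on the generators, and
hence everywhere. By Lemma \ref{lem:full}(2), the ideal $\ker\varphi$ has no
nonzero positive element. Thus $\ker\varphi=0$, and $(G,u)$ is finitely
presented.
\end{proof}

\section{The universal property of $\McNn$}

Proposition \ref{prop:free} was not used in Lemmas \ref{lem:euclid} and
\ref{lem:full}. We end by deducing it from them, so that no polyhedral
theory enters through that citation. Proving such completeness results by
starring is Panti's idea \cite{pan}, and the max-min formula below is well
known \cite{ovc}.

\begin{proof}[Proof of Proposition \ref{prop:free}]
As a principal quotient of the $\ell$-group $A$ above, $F_n$ has a full
generating tuple. Given $0<g\in F_n$, Lemma \ref{lem:full}(2) provides
$h\colon F_n\to\R$ with $h(g)>0$. Since $h\neq0$ and
$0\leq h(\xi_i)\leq h(\xi_0)$, we may rescale so that $h(\xi_0)=1$. Then $h$
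is $\theta$ followed by evaluation at the point
$(h(\xi_1),\dots,h(\xi_n))\in[0,1]^n$. So $\theta(g)\neq0$, and $\theta$ is
injective.

Let $f\in\McNn$ have affine pieces $p_1,\dots,p_m$. These lie in the image
of $\theta$, so for surjectivity it is enough to prove
\[
f=\bigvee_{y\in[0,1]^n}\ \bigwedge\{p_j\mid p_j(y)\geq f(y)\},
\]
where only finitely many distinct meets occur. At a point $z$, the meet
indexed by $y=z$ has value $f(z)$. For $y\neq z$ we must find $j$ with
$p_j(y)\geq f(y)$ and $p_j(z)\leq f(z)$. Parametrize the segment from $y$ to
$z$ by $[0,1]$, and subtract one affine function from $f$ and all the $p_j$
so that $f(0)=f(1)=0$. Choose $0=t_0<\dots<t_r=1$ such that $f$ equals a
single $p_j$ on each subinterval, and let $k\geq1$ be least with
$f(t_k)\leq0$. The piece $p_j$ on $[t_{k-1},t_k]$ satisfies
$p_j(t_{k-1})\geq0\geq p_j(t_k)$. It is therefore nonincreasing, and
$p_j(0)\geq0\geq p_j(1)$, as required.
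\end{proof}

\end{document}
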